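\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\bQ{\mathbb{Q}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\GrO{\mathcal{O}}
\newcommand\homega{\widehat{\omega}}
\newcommand\AND{\quad\textrm{and}\quad}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of a square-root bound\\ in uniform polynomial approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\homega_n(\xi)$ be the uniform exponent of approximation of a transcendental real number $\xi$ by integer polynomials of degree at most $n$. In 2024, Po\"els proved that $\homega_n(\xi)\leq 2n-\frac13n^{1/3}$ for all large $n$. We give a short, self-contained proof of the stronger inequality $\homega_n(\xi)\leq 2n-\lfloor\sqrt n/8\rfloor$. It uses only Cramer's rule, Euclidean division and the basic properties of Mahler's measure.
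\end{abstract}

{\footnotesize
\textbf{MSC 2020}: 11J13 (Primary), 11J82 (Secondary).

\textbf{Keywords}: Uniform Diophantine exponents, integer polynomials, generalized resultants.\par}

\section{Introduction}

Let $\xi$ be a transcendental real number and $n\geq1$ an integer. Write $\|P\|$ for the maximum of the absolute values of the coefficients of a polynomial $P$, and consider the inequalities
\[
    \|P\|\leq H \AND |P(\xi)|\leq H^{-\omega}
\]
in a non-zero unknown $P\in\bZ[X]$ of degree at most $n$. The supremum of the $\omega$ for which they can be solved for every large $H$ is the \textsl{uniform exponent} $\homega_n(\xi)$. Asking only for an unbounded set of values of $H$ gives the \textsl{ordinary exponent} $\omega_n(\xi)$. Dirichlet's box principle shows that $\homega_n(\xi)\geq n$. Roy \cite{Roy} found numbers with $\homega_2(\xi)=(3+\sqrt5)/2$, so this lower bound is not always attained, and one would like to know how large $\homega_n(\xi)$ can be.

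\medskip

The classical answer is the estimate
\begin{equation}\label{eq:DS}
    \homega_n(\xi)\leq 2n-1
\end{equation}
of Davenport and Schmidt \cite{DS}. It was lowered by bounded amounts by Bugeaud and Schleischitz \cite{BS} and by Schleischitz \cite{Sch}. The first unbounded gain is due to Po\"els \cite[Theorem~1.2]{Poels}, who showed that $\homega_n(\xi)\leq 2n-\frac13n^{1/3}$ as soon as $n$ exceeds a computable constant. To our knowledge, that bound has been neither improved nor reproved since. Our purpose is to give a much simpler proof, which also yields more.

\begin{Thm}\label{thm:main}
For every integer $n\geq1$ and every transcendental real number $\xi$,
\[
    \homega_n(\xi)\leq 2n-\big\lfloor \sqrt n/8\big\rfloor.
\]
In particular, $\homega_n(\xi)\leq 2n-\frac13n^{1/3}$ whenever $n\geq 1024$.
\end{Thm}

A gain of order $n^{1/2}$ was anticipated, but not proved, in \cite{Poels}. Theorem~\ref{thm:main} also contains the refined bound $2n-an^{1/3}+C$ of \cite[Theorem~11.1]{Poels}, where $a=0.3567\cdots$, with $C=2$. For $n<256$ it adds nothing to \eqref{eq:DS}, and we do not revisit the separate estimates for small $n$ in \cite[Theorem~1.1]{Poels}.

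\medskip

Davenport and Schmidt obtain \eqref{eq:DS} from the resultant of two coprime polynomials that are small at $\xi$. Po\"els observed that $m$ further linearly independent approximations allow one to use a determinant with about $m$ fewer rows, and so to gain a multiple of $m$, provided that their heights are not too large. We keep this \textsl{generalized resultant}, which has since been applied to Wirsing's problem \cite{PoelsW,Dixit}, and prove what we need about it in Section~\ref{sec:resultant}. Most of the work in \cite{Poels} goes into producing the independent approximations. This is done by extracting a sequence of irreducible factors from the minimal polynomials, bounding $\omega_n(\xi)$ precisely, and controlling the subspaces that these factors span by means of a twisted form of Schmidt's height inequality, a recursion on exponents and simultaneous approximation.

\medskip

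We replace this construction by two observations. Suppose that $\homega_n(\xi)>2n-d$, where $64d^2\leq n$. First, by Cramer's rule, integer polynomials are linearly independent as soon as their values at $\xi$ have sufficiently different sizes. So it is enough to pick one approximation at each of $3d+2$ equally spaced logarithmic heights, and to know that none of them is much better than expected. Second, an unexpectedly good approximation forces the existence of a good approximation of degree less than $d$. The argument of Davenport and Schmidt, \textsl{applied in degree $d-1$}, provides ranges of heights where there is none, and we work in such a range (Section~\ref{sec:upper}). To stay inside it we only need a crude bound, amounting to $\omega_n(\xi)\leq 3n$, for which we borrow an idea from \cite[Section~10]{Poels}. Section~\ref{sec:proof} completes the proof.

\section{Notation}

The transcendental real number $\xi$ and the integer $n\geq 1$ are fixed. We write $\bZ[X]_{\leq k}$ and $\bR[X]_{\leq k}$ for the sets of polynomials of degree at most $k$. For a non-zero $P=a\prod_i(X-\alpha_i)\in\bZ[X]$, we put
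\[
    h(P)=\log\Big(|a|\prod_i\max\{1,|\alpha_i|\}\Big) \AND v(P)=-\log|P(\xi)|.
\]
Thus $h(P)\geq0$ is the logarithm of Mahler's measure. From now on we call it the \textsl{height} of $P$. Both functions are additive:
\[
    h(PQ)=h(P)+h(Q) \AND v(PQ)=v(P)+v(Q).
\]
Non-zero constants have $v\leq0$. \textsl{Irreducible} means non-constant and irreducible in $\bZ[X]$, and \textsl{coprime} means non-zero and coprime in $\bQ[X]$. A divisor of $P$ in $\bZ[X]$ has height at most $h(P)$. Hence an irreducible $Q$ is coprime to every $P$ with $h(P)<h(Q)$.

\medskip

In bounded degree we have $h(P)=\log\|P\|+\GrO(1)$ (see \cite[Appendix~A]{Bugeaud}). Therefore only finitely many integer polynomials have bounded degree and height, and $\homega_n(\xi)$ is the supremum of the $w>0$ such that
\begin{equation}\label{eq:def}
    h(P)<s \AND v(P)\geq ws
\end{equation}
has a non-zero solution $P\in\bZ[X]_{\leq n}$ for every large real $s$. This supremum does not change if the first inequality is replaced by $h(P)<s-c$ for a constant $c$.

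The terms $\GrO(1)$, and the thresholds implicit in the word ``large'', depend only on $\xi$, $n$ and the fixed parameters $d$ and $w$ chosen below.

\section{Cramer's rule and first estimates}

All our determinant estimates come from the following lemma.

\begin{Lem}\label{lem:cramer}
Let $F,F_1,\dots,F_r\in\bZ[X]_{\leq 2n}$ be non-zero. If $F$ lies in the real span of $F_1,\dots,F_r$, then
\[
    \min_i v(F_i)\leq v(F)+h(F)+\sum_{i=1}^r h(F_i)+\GrO(1).
\]
\end{Lem}

\begin{proof}
As heights are non-negative, we may pass to a subfamily and assume that the $F_i$ are linearly independent, so that $r\leq 2n+1$. Write $F=\sum c_iF_i$. The matrix of coefficients of the $F_i$ has a non-zero minor of order $r$, which is an integer. Cramer's rule then gives $|c_i|\leq r!\,\|F\|\prod_j\|F_j\|$ for each $i$. It remains to take logarithms in $|F(\xi)|\leq\sum|c_i||F_i(\xi)|$.
\end{proof}

The next two statements are slightly weakened forms of \cite[Lemma~8]{DS} and \cite[Theorem~2.3]{BS}.

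\begin{Cor}\label{cor:res}
There is a constant $c=c(n,\xi)\geq0$ such that all coprime $P,Q\in\bZ[X]_{\leq n}$ satisfy
\[
    \min\{v(P),v(Q)\}\leq \deg(Q)\,h(P)+\deg(P)\,h(Q)+c.
\]
\end{Cor}

\begin{proof}
This is clear if both are constant. Otherwise, by B\'ezout's identity, $F=1$ lies in the span of the $X^iP$ with $0\leq i<\deg Q$ and the $X^jQ$ with $0\leq j<\deg P$. Multiplication by $X$ preserves $h$ and changes $v$ by a constant, so Lemma~\ref{lem:cramer} gives the result.
\end{proof}

\begin{Lem}\label{lem:small}
If $1\leq k\leq n$ and $\homega_n(\xi)>n+k$, then every non-zero $R\in\bZ[X]_{\leq k}$ satisfies
\[
    v(R)\leq (n+k)h(R)+\GrO(1).
\]
Consequently, $\homega_n(\xi)\leq 2n$ for every $n\geq1$.
\end{Lem}

\begin{proof}
By additivity we may assume that $R$ is irreducible. Discarding finitely many polynomials, we may also assume that $s=h(R)$ is large. Fix $w$ with $n+k<w<\homega_n(\xi)$. A solution $P$ of \eqref{eq:def} is coprime to $R$, so $\min\{ws,v(R)\}\leq(n+k)s+c$. For large $s$, this minimum has to be $v(R)$.

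If $\homega_n(\xi)>2n$, the case $k=n$ contradicts \eqref{eq:def} for $2n<w<\homega_n(\xi)$.
\end{proof}

\section{The generalized resultant}\label{sec:resultant}

This section establishes the inequality below, which is implicit in \cite[Sections~6 and~11]{Poels}.

\begin{Prop}\label{prop:genres}
Let $1\leq m\leq n$. Let $P,Q\in\bZ[X]_{\leq n}$ be coprime, of height at most $q$, with $\deg Q>n-m$. Let $F_0,\dots,F_m\in\bZ[X]_{\leq n}$ be linearly independent, of height at most $T$. Then
\[
    \min\{v(P),v(Q),v(F_0),\dots,v(F_m)\}\leq 2(n-m+1)q+(m-1)T+\GrO(1).
\]
\end{Prop}

The underlying dimension estimate (compare \cite[Proposition~6.2]{Poels} and \cite[Lemma~5.2]{PoelsW}) follows directly from Euclidean division.

\begin{Lem}\label{lem:growth}
Let $V$ be a finite-dimensional subspace of $\bR[X]$ containing two coprime polynomials. If $1\notin V$, then $\dim(V+XV)\geq\dim V+2$.
\end{Lem}

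\begin{proof}
Let $b$ be the largest degree of an element of $V$. Then
\[
    V\subseteq (V+XV)\cap\bR[X]_{\leq b}\subsetneq V+XV.
\]
If $\dim(V+XV)\leq\dim V+1$, the first inclusion is an equality, so $XF\in V$ for each $F\in V$ of degree less than $b$. Take a non-zero $G\in V$ of least degree. All its multiples of degree at most $b$ lie in $V$. Hence the remainder of any element of $V$ modulo $G$ lies in $V$, and must be zero. So $G$ divides two coprime polynomials. It is therefore constant, and $1\in V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:genres}]
Let $V_0$ be the span of $P,Q,F_0,\dots,F_m$, and set $V_{i+1}=V_i+XV_i$ and $k=n-m$. We have $1\in V_k$. Otherwise Lemma~\ref{lem:growth} would give $\dim V_k\geq m+1+2k=n+k+1$, which is impossible for a proper subspace of $\bR[X]_{\leq n+k}$.

The $2(k+1)$ polynomials $X^iP$, $X^iQ$ with $0\leq i\leq k$ are linearly independent, since a relation $AP+BQ=0$ forces $Q$ to divide $A$, and $\deg Q>k$. Complete them to a basis of $V_k$ by polynomials of the form $X^iF_j$. At most $(n+k+1)-2(k+1)=m-1$ of these are needed. Now apply Lemma~\ref{lem:cramer} to this basis and $F=1$.
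\end{proof}

\section{Upper bound on the quality of approximations}\label{sec:upper}

In this section $d$ is an integer and $w$ a real number such that
\begin{equation}\label{eq:hyp}
    d\geq2,\qquad n\geq 64d^2 \AND 2n-d<w<\homega_n(\xi).
\end{equation}
Note that $n\geq128d$. With $c$ as in Corollary~\ref{cor:res}, we choose for each large real $s$ a non-zero $P_s\in\bZ[X]_{\leq n}$ with
\begin{equation}\label{eq:Ps}
    h(P_s)<s-c \AND v(P_s)\geq ws>(2n-d)s.
\end{equation}
We shall show that, in suitable ranges, $v(P_s)$ cannot be much larger than this.

\begin{Prop}\label{prop:range}
Under the hypothesis \eqref{eq:hyp}, there are arbitrarily large real numbers $T$ such that every non-zero $P\in\bZ[X]_{\leq n}$ with $h(P)\leq T$ satisfies
\[
    v(P)\leq 2n\,h(P)+6dT.
\]
\end{Prop}

Lemma~\ref{lem:small} takes care of the factors of $P$ of degree at most $n-d$. So, in the next two lemmas, $Q\in\bZ[X]_{\leq n}$ is an irreducible polynomial of large height with $\deg Q>n-d$, and we define $q$ and $t$ by
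\begin{equation}\label{eq:qt}
    h(Q)=q \AND v(Q)=n(q+t).
\end{equation}

\begin{Lem}\label{lem:divide}
If $nq/(n-d)\leq s\leq t$, then $P_s=QR_s$, where $R_s\in\bZ[X]_{\leq d-1}$ satisfies
\[
    h(R_s)<s-q \AND v(R_s)\geq n(s-q)-n(t-s)-ds.
\]
\end{Lem}

\begin{proof}
Both $v(Q)$ and $v(P_s)$ are at least $n(q+s)$, which exceeds $nh(Q)+nh(P_s)+c$. By Corollary~\ref{cor:res}, the two polynomials are not coprime, so $Q$ divides $P_s$. The estimates follow by subtracting \eqref{eq:qt} from \eqref{eq:Ps}.
\end{proof}

The next lemma is a crude substitute for \cite[Proposition~10.1]{Poels}. The idea of isolating a dominant factor $A^f$ of the cofactor, and then looking just below the height of $QA^f$, comes from \cite[Lemmas~10.3 and~10.4]{Poels}.

\begin{Lem}\label{lem:crude}
We have $t\leq 2q$.
\end{Lem}

\begin{proof}
Suppose that $t>2q$. Among the finitely many irreducible polynomials of degree at most $d-1$ and height at most $t$, choose $A$ with $v(A)$ maximal. By Corollary~\ref{cor:res}, any such polynomial $B\neq\pm A$ satisfies $v(B)\leq t\deg B+(d-1)h(B)+c$. Let $R\in\bZ[X]_{\leq d-1}$ be non-zero with $h(R)\leq t$. Summing over its irreducible factors, and using that $t$ is large, we get
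\begin{equation}\label{eq:ord}
    v(R)\leq \operatorname{ord}_A(R)\,v(A)+2dt,
\end{equation}
where $\operatorname{ord}_A(R)$ is the multiplicity of $A$ in $R$.

Apply Lemma~\ref{lem:divide} with $s=t$, and put $f=\operatorname{ord}_A(R_t)\leq d-1$. Then \eqref{eq:ord} gives
\begin{equation}\label{eq:low}
    f\,v(A)\geq n(t-q)-3dt>(n/2-3d)t>0.
\end{equation}
In particular $f\geq1$ and $v(A)>0$. Now set $s=q+h(A^f)$, so that $s\leq q+h(R_t)<t$. Lemma~\ref{lem:small} with $k=d-1$ and $R=A^f$ yields
\begin{equation}\label{eq:up}
    f\,v(A)\leq n(s-q)+dt.
\end{equation}
Comparing \eqref{eq:low} and \eqref{eq:up}, we find $n(t-s)\leq4dt$. Hence $s\geq 2(1-4d/n)q\geq nq/(n-d)$, and Lemma~\ref{lem:divide} applies to $s$ as well. Since $h(R_s)<h(A^f)$, we have $\operatorname{ord}_A(R_s)\leq f-1$. Using Lemma~\ref{lem:divide}, \eqref{eq:ord} and \eqref{eq:up} in turn, we obtain
\[
    n(s-q)-5dt\leq v(R_s)\leq (f-1)v(A)+2dt\leq n(s-q)+3dt-v(A).
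\]
Thus $v(A)\leq 8dt$. But then \eqref{eq:low} gives $n/2<8d(d-1)+3d<8d^2$, contrary to \eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
The last assertion of Lemma~\ref{lem:small}, in degree $d-1$, shows that $\homega_{d-1}(\xi)<2d-1$. So there are arbitrarily large $T$ such that
\begin{equation}\label{eq:T}
    v(R)<(4d-2)T\quad\textrm{for all non-zero $R\in\bZ[X]_{\leq d-1}$ with $h(R)<2T$.}
\end{equation}
Fix such a $T$, and let $Q,q,t$ be as in \eqref{eq:qt}, with $q\leq T$. By Lemma~\ref{lem:crude}, we have $t\leq2T$. If $t<nq/(n-d)$, then $n(t-q)<dt$. Otherwise, Lemma~\ref{lem:divide} gives $n(t-q)\leq v(R_t)+dt$, and \eqref{eq:T} applies to $R_t$. In both cases,
\[
    v(Q)-2n\,h(Q)=n(t-q)\leq(6d-2)T.
\]
Since $2(n-d)>n$, a non-zero $P\in\bZ[X]_{\leq n}$ of height at most $T$ has at most one such factor $Q$, counted with multiplicity. Every other irreducible factor $B$ has bounded height, or has degree at most $n-d$ and is covered by Lemma~\ref{lem:small}. Either way, $v(B)\leq 2n\,h(B)+\GrO(1)$. Adding up, we get $v(P)\leq 2n\,h(P)+(6d-2)T+\GrO(1)$, which suffices when $T$ is large.
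\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Put $d=\lfloor\sqrt n/8\rfloor$. In view of \eqref{eq:DS}, we may assume that $d\geq2$. Suppose that $\homega_n(\xi)>2n-d$, and choose $w$ and the $P_s$ as in \eqref{eq:hyp} and \eqref{eq:Ps}. Take a large $T$ provided by Proposition~\ref{prop:range}, and set
\[
    m=3d+1,\qquad s_j=\frac{2T}{3}+\frac{jT}{3m},\qquad F_j=P_{s_j}\qquad(0\leq j\leq m).
\]
All the $F_j$ have height at most $T$.

\medskip

\noindent\textsl{The $F_j$ are linearly independent.} Otherwise, some $F_j$ with $j<m$ lies in the span of $F_{j+1},\dots,F_m$. Lemma~\ref{lem:cramer} and Proposition~\ref{prop:range} then give
\[
    (2n-d)s_{j+1}\leq 2ns_j+6dT+(m+1)T+\GrO(1),
\]
whence
\[
    \frac{2n}{3m}\,T\leq(10d+2)T+\GrO(1)\leq 11dT+\GrO(1).
\]
This is false for large $T$, because $n\geq64d^2$ and $m\leq7d/2$ imply $2n/(3m)>12d$.

\medskip

\noindent\textsl{A coprime pair.} If all irreducible factors of $F_0$ had degree at most $n-d$, Lemma~\ref{lem:small} would give $ws_0\leq v(F_0)\leq(2n-d)s_0+\GrO(1)$, which is false for large $T$. So $F_0=QR$ with $Q$ irreducible, $\deg Q>n-d$ and $\deg R\leq d-1$. Put $q=h(Q)\leq s_0$. Lemma~\ref{lem:small} gives $v(R)\leq(n+d)(s_0-q)+\GrO(1)$. Since $w>2n-d$, we deduce that, for large $T$,
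\begin{equation}\label{eq:Q}
    v(Q)\geq(2n-d)s_0-(n+d)(s_0-q)=(2n-d)q+(n-2d)(s_0-q).
\end{equation}
On the other hand, $v(Q)\leq 2nq+6dT$ by Proposition~\ref{prop:range}. Hence $(n-2d)(s_0-q)\leq7dT$. As $n-2d\geq126d$, this yields
\begin{equation}\label{eq:q}
    q\geq\frac{2T}{3}-\frac{T}{18}=\frac{11}{18}\,T.
\end{equation}
In particular $P=P_q$ is defined. It is coprime to $Q$, because $h(P)<h(Q)$.

\medskip

\noindent\textsl{Conclusion.} By \eqref{eq:Ps} and \eqref{eq:Q}, the function $v$ is at least $(2n-d)q$ at each of $P,Q,F_0,\dots,F_m$. Proposition~\ref{prop:genres} therefore gives
\[
    (2n-d)q\leq(2n-6d)q+3dT+\GrO(1),
\]
that is, $q\leq\frac35T+\GrO(1)$. Since $\frac35<\frac{11}{18}$, this contradicts \eqref{eq:q} for large $T$. Thus $\homega_n(\xi)\leq 2n-d$.

Finally, if $n\geq1024$, then $d\geq4$ and $n<64(d+1)^2\leq100d^2<27d^3$, so that $d>\frac13n^{1/3}$. \qed

\medskip

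\noindent\textsl{Remark.} For $a=0.3567\cdots$, the maximum of $ax^2-x^3/8$ over $x\geq0$ is $256a^3/27<1$. Taking $x=n^{1/6}$, we get $\lfloor\sqrt n/8\rfloor\geq an^{1/3}-2$. Hence $\homega_n(\xi)\leq 2n-an^{1/3}+2$ for all $n\geq1$, as stated in the introduction.

{\footnotesize
\begin{thebibliography}{9}

\bibitem{Bugeaud}
Y.~Bugeaud.
\newblock \emph{Approximation by algebraic numbers}.
\newblock Cambridge Tracts in Mathematics 160, Cambridge University Press, 2004.

\bibitem{BS}
Y.~Bugeaud and J.~Schleischitz.
\newblock On uniform approximation to real numbers.
\newblock \emph{Acta Arith.}, 175:255--268, 2016.

\bibitem{DS}
H.~Davenport and W.~M. Schmidt.
\newblock Approximation to real numbers by algebraic integers.
\newblock \emph{Acta Arith.}, 15:393--416, 1969.

\bibitem{Dixit}
A.~B. Dixit.
\newblock On the $p$-adic Wirsing problem.
\newblock Preprint, arXiv:2608.17686, 2026.

\bibitem{Poels}
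A.~Po\"els.
\newblock On uniform polynomial approximation.
\newblock \emph{J. \'Ec. polytech. Math.}, 11:769--807, 2024.
\newblock Statements are numbered here as in arXiv:2405.07219.

\bibitem{PoelsW}
A.~Po\"els.
\newblock On approximation to a real number by algebraic numbers of bounded degree.
\newblock \emph{Ann. of Math. (2)}, 201(1), 2025. arXiv:2405.08341.

\bibitem{Roy}
D.~Roy.
\newblock Approximation to real numbers by cubic algebraic integers I.
\newblock \emph{Proc. London Math. Soc.}, 88:42--62, 2004.

\bibitem{Sch}
J.~Schleischitz.
\newblock Uniform Diophantine approximation and best approximation polynomials.
\newblock \emph{Acta Arith.}, 185:249--274, 2018.

\end{thebibliography}
}

\end{document}
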